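# Boson fractionalization at arbitrary coupling in the $\mathbb Z_2$ Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the $\mathbb Z_2$ Bose-Hubbard chain indicate that a boson added to the half-filled insulator splits between two solitons of the Ising field. We prove this for hard-core bosons and classical fields, at every coupling $0<\alpha<t$ and in an explicit window of longitudinal fields. Adding $n$ bosons to a long ring creates exactly $2n$ almost equally spaced solitons, each with a sharp charge $1/2$. The energy per added boson is obtained exactly. The proof rests on a lower bound for the energy of an arbitrary spin configuration, which separated solitons saturate. At small nonzero doping, the same bound shows that fractionalization persists for large finite repulsion and a weak transverse field, uniformly in the system size.

---

Ultracold atoms make it possible to couple bosons to lattices whose bonds are themselves quantum degrees of freedom. Such a lattice can distort spontaneously, and a soliton in the distortion can bind a fraction of a particle, as Jackiw and Rebbi [1] and Su, Schrieffer and Heeger [2] found for fermions. González-Cuadra *et al.* [3,4] found this effect for bosons in the $\mathbb Z_2$ Bose-Hubbard model. They used matrix-product-state simulations at $\alpha=t/2$, together with energy comparisons of selected configurations. Related numerical evidence now exists for a multi-link gauge theory [5].

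Showing that solitons form in the ground state requires a comparison with all other distortions. For continuous distortions, dimerization at half filling is a theorem [6,7], and kinks of undoped odd rings have been analyzed rigorously [8]. Doped chains have been solved when a special elastic energy makes the problem integrable [9,10]. Those solutions do not apply to two-valued bonds. This leaves two questions: *(i)* do separated solitons beat every competing configuration, including polarons, even at weak coupling? and *(ii)* does the fractional charge survive quantum fluctuations in arbitrarily long chains?

We answer both in the regimes stated below. We map every spin configuration exactly onto a continuum Dirac problem and split its energy into one term per pair of kinks. A monotonicity property then bounds each term sharply.

***The model.—*** On a ring with an even number $L$ of sites, let bond $i$ join sites $i$ and $i+1$. The Hamiltonian of Ref. [3] is

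$$
H=-\sum_i(t+\alpha\sigma_i^z)(b_i^\dagger b_{i+1}+{\rm H.c.})+\frac U2\sum_i n_i(n_i-1)+\frac\Delta2\sum_i\sigma^z_i+\beta\sum_i\sigma_i^x .
$$

We take $0<\alpha<t$ and $N=L/2+n$ bosons. Bonds are strong or weak, $t_{s,w}=t\pm\alpha$. Define

$$
m=2\alpha,\qquad M=2t,\qquad \Omega=\sqrt{m^2+M^2},\qquad \tanh\eta=\alpha/t .
$$

In the proofs we use units with $m=\sinh\eta$ and $M=\cosh\eta$, so that $t_{s,w}=e^{\pm\eta}/2$.

Let $H_0$ denote the model at $U=\infty$, $\beta=0$. It conserves the configuration $\sigma=(\sigma_i)$. The Jordan-Wigner transformation gives free fermions with hoppings $t_i=t+\alpha\sigma_i$ and a boundary sign fixed by $N$. Their hopping matrix $T$ has eigenvalues $\pm\lambda_j$, with $0\le\lambda_1\le\dots\le\lambda_{L/2}$. The lowest energy at fixed $\sigma$ is

$$
E(\sigma)=-\sum_j\lambda_j+\sum_{j\le n}\lambda_j+\frac\Delta2\sum_i\sigma_i .\tag{1}
$$

We take $n\ge0$; hole doping of $H_0$ follows from particle-hole symmetry.

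A *kink*, or soliton, is a site with $\sigma_{i-1}=\sigma_i$. Let $k_s$ and $k_w$ count the strong-strong and weak-weak kinks. Then $k=k_s+k_w$ is even and $\sum_i\sigma_i=k_s-k_w$. The distances between consecutive kinks are $d_1,\dots,d_k$.

***Solitons in the ground state.—*** Introduce

$$
\begin{aligned}
E_p&=m+M-\Omega,\\
\Delta_*&=\frac{2mM}{\pi}\int_0^\infty\frac{\omega^2\,d\omega}{(\omega^2+\Omega^2)\sqrt{(\omega^2+m^2)(\omega^2+M^2)}},\\
c_{s,w}&=2\sqrt{t_s^2+t_w^2+2t_{s,w}^2}-2t_{s,w}-\Omega .
\end{aligned}
$$

We will see that $0<c_s<c_w<E_p$. Throughout, we assume

$$
-c_s<\delta<c_w,\qquad \delta=\Delta-\Delta_* ,\tag{2}
$$

and set $\mu_c=E_p-|\delta|$. Weak-weak kinks are called favored if $\delta\ge0$, and strong-strong kinks otherwise. We write $k_f$ and $k_u$ for the numbers of favored and unfavored kinks, $\varepsilon_0$ for the Néel energy per site, and $\bar\lambda_j=\min(\lambda_j,m)$. Positive constants $c,C,d_0$ depend only on $\alpha/t$ and $\Delta/t$.

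**Theorem 1.** *Let $n\ge1$ and $d=L/2n\ge d_0$. Every configuration satisfies*

$$
E(\sigma)\ge L\varepsilon_0+n\mu_c+c\Big[|k-2n|+\sum_a e^{-2\eta d_a}+\sum_{j\le n}\bar\lambda_j^2\Big]+\frac{|\delta|}2k_u-Ce^{-2\eta d},\tag{3}
$$

*and*

$$
\min_\sigma E(\sigma)\le L\varepsilon_0+n\mu_c+Cn\vartheta_0,\qquad \vartheta_0=\sqrt d\,e^{-2\eta d}.\tag{4}
$$

*For $n=0$ and large $L$, the minimizers are the two Néel configurations.*

For a minimizer, the bracket in Eq. (3) is therefore at most $Cn\vartheta_0$. This has three consequences.

* If $L$ is large and $n\le cL/\log L$, there are **exactly $2n$ solitons**, and every spacing obeys $d_a\ge d-C\log L$. For $\delta\ne0$ all are of the favored type. In particular, one added boson produces two almost antipodal solitons.
* At any doping with $d\ge d_0$, we have $k=2n[1+O(\vartheta_0)]$. Jensen's inequality bounds the mean of $(d-d_a)_+$ by $C\log d$. Since $\sum_ad_a=L$, the same holds for the mean of $|d_a-d|$. This is the soliton lattice observed in Ref. [4].
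* As $L\to\infty$ at fixed $n$, the energy per added boson tends to
$$
\mu_c=2\big(t+\alpha-\sqrt{t^2+\alpha^2}\big)-|\Delta-\Delta_*| .
$$

For $\alpha=t/2$, the integral gives $\Delta_*\simeq0.534t$, matching the degeneracy point reported in Ref. [4]. The window (2) then contains $0.48\le\Delta/t\le0.76$. It includes the value $\Delta=0.70t$ of the hard-core simulations in Ref. [3], where $\mu_c\simeq0.598t$.

Weak coupling is the delicate case. There $E_p=m-\alpha^2/t+\dots$, so a soliton pair beats a particle at the band edge $m$ only at second order in $\alpha$. The estimates below must therefore lose nothing at first order.

***From the lattice to a Dirac problem.—*** For $\kappa>0$ put

$$
\omega^2=\sinh^2\kappa-m^2,\quad \gamma=\sqrt{\omega^2+\Omega^2},\quad \nu=\frac{mM}{\sinh\kappa\cosh\kappa},\quad \tanh\theta=\tanh\kappa\tanh\eta .
$$

Real $\omega$ corresponds to $\kappa\ge\eta$. Assign to bond $i$ the length $\ell_i=\kappa-\sigma_i\theta$, so that $0<\ell_s<\ell_w$. Since $\cosh\theta=\cosh\kappa\cosh\eta/\gamma$,

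$$
\sinh\ell_i=e^{-\sigma_i\eta}\zeta,\qquad \zeta=\frac{mM}{\nu\gamma}=\sqrt{\frac{(\omega^2+m^2)(\omega^2+M^2)}{\omega^2+m^2+M^2}} .\tag{5}
$$

The function $\zeta$ increases with $\kappa$.

Glue these intervals into a circle of length $\Lambda=\sum_i\ell_i$, with coordinate $r$, and let $\tau(r)=(-1)^i\sigma_i$ on bond $i$. This function jumps exactly at the kinks $r_a$. Thus $\tau'=2\sum_aS_a\delta(r-r_a)$, with alternating signs $S_a$.

For $\chi=\pm1$, let $G_{ab}$ be the Green function of $-\partial_r^2+1$ between kinks, with boundary condition $f(r+\Lambda)=\chi f(r)$. The matrix $G$ is positive definite. With $S={\rm diag}(S_a)$, define the Birman-Schwinger matrix $K=2G^{1/2}SG^{1/2}$.

**Lemma 1.** *The eigenvalues of $K$ are $\pm\xi_j$, with $1\ge\xi_1\ge\dots\ge\xi_{k/2}>0$. For a sign $\chi$ fixed by $L$ and $N$, and all $\kappa>0$,*

$$
\prod_{j=1}^{L/2}(\omega^2+\lambda_j^2)=\Big(\prod_it_i\Big)(2\cosh\Lambda-2\chi)\prod_{j=1}^{k/2}(1-\nu^2\xi_j^2).\tag{6}
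$$

*Proof.* Take first $\omega>0$, so that $\nu<1$. The usual transfer-matrix formula for a periodic tridiagonal determinant gives the left side as $(\prod_i t_i)(D-2\chi)$, where

$$
D={\rm Tr}\prod_i\begin{pmatrix}2\omega&1\\1&0\end{pmatrix}\begin{pmatrix}p_i&0\\0&p_i^{-1}\end{pmatrix},\qquad p_i=e^{-\sigma_i\eta}.
$$

The first factor equals $F\mathsf XF^{\rm T}$, with

$$
\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad F=\begin{pmatrix}1&\omega\\0&1\end{pmatrix}{\rm diag}(\gamma^{1/2},\gamma^{-1/2}).
$$

Hence $D={\rm Tr}\prod_i\mathsf X\mathsf W_i$, where

$$
\mathsf W_i=\begin{pmatrix}\gamma p_i&p_i\omega\\p_i\omega&(p_i\omega^2+p_i^{-1})/\gamma\end{pmatrix}=e^{\ell_iA_{-\sigma_i}},\qquad
A_\tau=\begin{pmatrix}\nu\tau&\sqrt{1-\nu^2}\\ \sqrt{1-\nu^2}&-\nu\tau\end{pmatrix}.\tag{7}
$$

Indeed, $\mathsf W_i$ has unit determinant, positive trace and traceless part $p_i\zeta A_{-\sigma_i}$, while $A_\tau^2=1$.

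Since $\mathsf XA_\tau\mathsf X=A_{-\tau}$, the quantity $D$ is the trace of the monodromy of $\psi'=A_{\tau(r)}\psi$. It is unchanged by $\tau\to-\tau$. The first component of $\psi$ solves

$$
-f''+f+\nu\tau'f=0,
$$

and this scalar equation has a conjugate monodromy.

Now insert the delta functions one at a time. If $\mathcal M$ is the current monodromy based at $r_a$, adding $v\delta(r-r_a)$ changes its trace by $v\mathcal M_{12}$. The current Green function at $(r_a,r_a)$ is $\mathcal M_{12}/({\rm Tr}\mathcal M-2\chi)$. The rank-one determinant formula therefore gives

$$
D-2\chi=(2\cosh\Lambda-2\chi)\det(1+\nu K).
$$

At fixed lengths, the determinant is even in $\nu$. It does not vanish for $|\nu|<1$, because

$$
-\partial^2+1+\nu\tau'=1-\nu^2+(\partial-\nu\tau)^\dagger(\partial-\nu\tau)>0 .
$$

This proves the claims about $\xi_j$. Both sides of Eq. (6) are analytic in $\kappa>0$, so the identity extends to $\kappa\le\eta$. ∎

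***Monotonicity of the modes.—*** Equation (6) locates the bound states at $\kappa\le\eta$, whereas the energy of the filled band involves $\kappa\ge\eta$. The next lemma connects the two regions. Its closest precedent is due to Hundertmark, Lieb and Thomas [11], who proved monotonicity of partial sums of Birman-Schwinger eigenvalues for potentials of one sign. Here the potential alternates in sign, and each eigenvalue is monotone.

**Lemma 2.** *For every configuration:*

*(a) Each $\xi_j$ is nondecreasing in $\kappa$.*

*(b) At most $k/2$ of the $\lambda_j$ lie below $m$. If $\lambda_j<m$, then $\nu\xi_j=1$ at the point $\kappa_j\le\eta$ where $\omega^2=-\lambda_j^2$. Conversely, every root of $\nu\xi_j=1$ arises in this way.*

*(c) All $\xi_j\ge\tanh\ell_s$, and $\xi_j\ge\tanh\ell_w$ for $j\le\lceil k_w/2\rceil$.*

*Proof.* The matrix $K$ is real symmetric and analytic in $\kappa$, so we may follow analytic eigenvalue branches $\xi$. Sorting the branches preserves monotonicity. A dot denotes $d/d\kappa$.

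Put $h=1/\xi$, and let $f$ be the corresponding real solution of $-f''+f+h\tau'f=0$. The quantity $f'^2-f^2$ is constant on each bond. Varying the lengths in the quadratic form $\int(f'^2+f^2+h\tau'f^2)$ gives the Hellmann-Feynman formula

$$
\frac{\dot\xi}{\xi}=\frac{\sum_i\dot\ell_i\,(f'^2-f^2)_i}{\int(f'^2+f^2)},\qquad \dot\ell_i=\frac{\dot\zeta}{\zeta}\tanh\ell_i .\tag{8}
$$

For (b), Eqs. (5) and (8) give $\dot\xi/\xi<\dot\zeta/\zeta<-\dot\nu/\nu$. Each branch therefore crosses $\nu\xi=1$ at most once, and does so transversally. Comparing the zeros in Eq. (6), with multiplicity, proves (b).

For (c), attach to a kink the function $\sinh(\ell-|r-r_a|)/\sinh\ell$ on its two adjacent bonds, which have equal length $\ell$. Its Rayleigh quotient $|\int\tau'f^2|/\int(f'^2+f^2)$ is $\tanh\ell$. The $k/2$ kinks with a given sign $S_a$ yield functions with disjoint interiors of support. One of the two signs includes at least half of the weak-weak kinks. The min-max principle proves (c).

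For (a), the derivative vanishes wherever $\xi$ takes its maximal value 1. Assume then $\epsilon=\sqrt{h^2-1}>0$, and define $g=(h\tau f-f')/\epsilon$. This function is continuous, and

$$
f'=h\tau f-\epsilon g,\qquad g'=\epsilon f-h\tau g .
$$

Set $\rho=f^2+g^2$ and $Q=f^2-g^2$. Then $f'^2-f^2=\epsilon I$, where $I=\epsilon\rho-2h\tau fg$. Direct differentiation gives an entropy-type identity,

$$
\big(fg\log|f/g|\big)'=\epsilon\,\Phi-I,\qquad \Phi=Q\,{\rm artanh}(Q/\rho)\ge0 .
$$

The zeros of $f$ and $g$ are simple, so the differentiated function is absolutely continuous. It is also periodic. Hence $\sum_i\ell_iI_i=\epsilon\int\Phi$.

Across an ordinary site, $I$ is unchanged and $\sigma$ changes sign. At a kink, the two values of $I$ add up to $2\epsilon\rho$. Writing $\kappa\dot\ell_i=\ell_i+\sigma_iJ$ with $J=\theta-\kappa\dot\theta$, we obtain

$$
\kappa\sum_i\dot\ell_iI_i=\epsilon\Big[\int\Phi+J\sum_{ss}\rho(r_a)-J\sum_{ww}\rho(r_a)\Big],\tag{9}
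$$

where the sums run over the two types of kink.

Let $T_{s,w}=\tanh\ell_{s,w}$. Equation (8) implies $\dot\theta=(T_w-T_s)/(T_w+T_s)$. Using $T_s\le\ell_s$ and $T_s\le T_w$,

$$
0\le J=\frac{\ell_wT_s-\ell_sT_w}{T_s+T_w}\le\frac{\ell_w-T_w}{2}.
$$

Each weak bond touches at most two weak-weak kinks. The right side of Eq. (9) is thus nonnegative once we show, for such a kink placed at $r=0$ and $\ell=\ell_w$, that

$$
\int_{-\ell}^{\ell}\Phi\,dr\ge(\ell-\tanh\ell)\,\rho(0).\tag{10}
$$

Normalize $\rho(0)=1$. For $0<r<\ell$ define

$$
\bar\rho=\tfrac12[\rho(r)+\rho(-r)],\qquad \bar Q=\tfrac12\tau(0^+)[Q(r)+Q(-r)] .
$$

The equations $\rho'=2h\tau Q$, $Q'=2h\tau\rho-4\epsilon fg$ and $(fg)'=\epsilon Q$ give $\bar Q''=4\bar Q$, $\bar Q'(0)=2h$ and $\bar\rho'=2h\bar Q$. With $\tanh v_0=-\bar Q(0)/h$ and $v=2r-v_0$, the solution is

$$
\bar Q=\frac{h\sinh v}{\cosh v_0},\qquad \bar\rho=1+h^2(u-1),\qquad u=\frac{\cosh v}{\cosh v_0}.
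$$

The function $\Phi(Q,\rho)$ is jointly convex and even in $Q$. So the left side of Eq. (10) is at least $\int_{-v_0}^{2\ell-v_0}\bar\Phi\,dv$, where $\bar\Phi=\Phi(\bar Q,\bar\rho)$.

If $|v|\le|v_0|$, then $\bar\rho\le u$, and so $\bar\Phi\ge v\sinh v/\cosh v_0$. If $|v|\ge|v_0|$, then $\bar\rho\le h^2u$, and so $\bar\Phi\ge\bar Q^2/\bar\rho\ge\tanh^2v$. There are three cases.

* For $v_0\le0$, the integral is at least $\int_0^\ell\tanh^2v\,dv=\ell-\tanh\ell$.
* For $0<v_0<\ell$, the interval $[-v_0,0]$ contributes at least $v_0-\tanh v_0$. The interval $[v_0,\ell]$ contributes at least $\int_{v_0}^\ell\tanh^2v\,dv$. These add up to $\ell-\tanh\ell$.
* For $v_0\ge\ell$, the interval $[-v_0,\ell-v_0]$ contributes at least $\int_0^\ell(v_0-y)\sinh(v_0-y)\,dy/\cosh v_0$. This increases with $v_0$ and equals $\ell-\tanh\ell$ at $v_0=\ell$.

This proves Eq. (10), and with it (a). ∎

***Energy balance.—*** We now prove Theorem 1, using repeatedly

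$$
\frac1\pi\int_0^\infty\log\frac{\omega^2+A^2}{\omega^2+B^2}\,d\omega=A-B\qquad(A,B\ge0).
$$

Inserting Eq. (6) into Eq. (1) gives the exact decomposition

$$
E(\sigma)=L\varepsilon_0+\frac\delta2(k_s-k_w)+\sum_{j\le k/2}\mathcal C_j+\sum_{j\le n}\lambda_j+\mathcal R,\qquad
\mathcal C_j=-\frac1\pi\int_0^\infty\log(1-\nu^2\xi_j^2)\,d\omega .\tag{11}
$$

Here $\varepsilon_0=-\frac1\pi\int_0^\infty\log(e^\kappa/2\omega)\,d\omega$. We used $\Delta_*=\frac2\pi\int_0^\infty(\eta-\theta)\,d\omega$, which follows by integration by parts from $\dot\theta=mM/\gamma^2$.

The remainder is $\mathcal R=-\frac2\pi\int_0^\infty\log(1-\chi e^{-\Lambda})\,d\omega$. Let $\Lambda_0$ be the value of $\Lambda$ at $\kappa=\eta$. The lengths increase with $\kappa$ and grow like $\log\omega$, so

$$
|\mathcal R|\le Ce^{-\Lambda_0},\qquad \Lambda_0\ge\max\{cL,\ \eta(L-k)\}.
$$

*Occupied modes.* Put $Y_j=m^2M^2(1-\xi_j^2)/\gamma^2$. Then

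$$
1-\nu^2\xi_j^2=\frac{\gamma^2(\omega^2+Y_j)}{(\omega^2+m^2)(\omega^2+M^2)},
$$

and therefore

$$
\mathcal C_j+\lambda_j-E_p=\frac1\pi\int_0^\infty\log\frac{\omega^2+\lambda_j^2}{\omega^2+Y_j}\,d\omega .\tag{12}
$$

If $\lambda_j<m$, Lemma 2(b) gives $Y_j(\kappa_j)=\lambda_j^2$. For real $\omega$, Lemma 2(a) then gives $\gamma^2Y_j\le\lambda_j^2(\Omega^2-\lambda_j^2)$. Equivalently,

$$
\omega^2+Y_j\le\frac{(\omega^2+\lambda_j^2)(\omega^2+\Omega^2-\lambda_j^2)}{\omega^2+\Omega^2}.
$$

Integrating yields the central inequality,

$$
\mathcal C_j+\lambda_j\ge m+M-\sqrt{\Omega^2-\bar\lambda_j^2}\ \ge\ E_p+\frac{\bar\lambda_j^2}{2\Omega}.\tag{13}
$$

It also holds when $\lambda_j\ge m$, because the middle expression is then $m$. This includes $j>k/2$, where we set $\mathcal C_j=0$.

*Empty modes.* Equation (7) gives $\nu\tanh\ell_i=mM/(\omega^2+t_s^2+t_w^2+2t_i^2)$. Substituting $\xi=\tanh\ell_s$, $\tanh\ell_w$ and $1$ in $\mathcal C_j$ gives $c_s$, $c_w$ and $E_p$ respectively. In particular $0<c_s<c_w<E_p$.

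Let $c_f$ be the constant $c_s$ or $c_w$ of the favored type. By Lemma 2(c), the sum $\sum_{j>n}\mathcal C_j$ is at least $c_f(k_f/2-n)_+$, and also at least $c_s(k/2-n)_+$. Hence

$$
\sum_{j>n}\mathcal C_j+|\delta|\Big(n-\frac{k_f}2\Big)\ge\Big(1-\frac{|\delta|}{c_f}\Big)c_s\Big(\frac k2-n\Big)_+ .
$$

The prefactor is positive by Eq. (2). If instead $k/2<n$, then $\bar\lambda_j=m$ for $k/2<j\le n$. Combining these facts with Eqs. (11) and (13),

$$
E(\sigma)-L\varepsilon_0-n\mu_c\ge c|k-2n|+c\sum_{j\le n}\bar\lambda_j^2+\frac{|\delta|}2k_u+\mathcal R .\tag{14}
$$

For $n=0$ and large $L$, this selects the Néel configurations.

*Spacings.* Let $D_a$ be the distance between consecutive kinks on the continuum circle, and $x_a=\coth D_a-1$. Minimizing $\int(f'^2+f^2)$ with prescribed values at the kinks gives $G^{-1}/2=1+V+W$. Here $V$ is diagonal, with entries $(x_{a-1}+x_a)/2$. The matrix $W$ couples neighboring kinks with amplitude $\mp1/(2\sinh D_a)$, and so anticommutes with $S$. Consequently

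$$
K^{-2}-1=G^{1/2}\big(2V+V^2-W^2+[W,V]\big)G^{-1/2}.\tag{15}
$$

For $k\ge4$, the trace of this identity reads

$$
2\sum_j(\xi_j^{-2}-1)=\sum_a\big(x_a+\tfrac12x_{a-1}x_a\big).
$$

For $k=2$, the two couplings join the same pair of kinks, which adds a term $O(e^{-\Lambda})$.

Evaluate this at $\kappa=\eta$. There $D_a\le\eta(d_a+1)$, so $x_a\ge ce^{-2\eta d_a}$. Also $\xi_j\ge c$ by Lemma 2(c). Finally $1-\xi_j^2\le C\bar\lambda_j^2$: for $\lambda_j<m$ this is the bound on $Y_j$ above, and otherwise it is trivial. Thus

$$
\sum_ae^{-2\eta d_a}\le C\Big[\sum_{j\le n}\bar\lambda_j^2+(k/2-n)_++e^{-\Lambda_0}\Big].
$$

Add a small multiple of this inequality to Eq. (14). If $k\ne2n$, the error $Ce^{-\Lambda_0}$ is absorbed by $c|k-2n|$. If $k=2n$, it is at most $Ce^{-2\eta d}$. This proves Eq. (3).

*Upper bound.* Place $2n$ favored kinks at odd spacings that differ from $d$ by at most 2 and sum to $L$. For complex $\kappa$ with $|\kappa-\eta|\le2/d$, we have $\|V\|\le Ce^{-2\eta d}$ and $\|W\|\le Ce^{-\eta d}$. The matrix (15) then has norm at most $Ce^{-2\eta d}$, and it is symmetric for real $\kappa$.

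Cauchy's estimate and Weyl's eigenvalue inequality now apply on the real interval $|\kappa-\eta|\le1/d$. There $0\le Y_j\le Ce^{-2\eta d}$, and $Y_j$ has Lipschitz constant at most $Cde^{-2\eta d}$. So $\omega^2+Y_j$ has its root $\kappa_j$ in this interval, and $\lambda_j^2=Y_j(\kappa_j)\le Ce^{-2\eta d}$.

Split the integral (12) at $\kappa=\eta+1/d$, where $\omega$ is of order $d^{-1/2}$. Below this point,

$$
\lambda_j^2-Y_j\le Cde^{-2\eta d}(\kappa-\kappa_j)\le Cde^{-2\eta d}(\omega^2+\lambda_j^2).
$$

Above it, the integrand is at most $\lambda_j^2/\omega^2$. Each part contributes at most $C\vartheta_0$, and Eq. (11) gives Eq. (4). ∎

***Half a boson per soliton.—*** A single kink on the infinite chain has a normalized zero mode $z$. At displacement $y$ from the kink,

$$
z(y)^2=e^{-2\eta|y|}\times\begin{cases}\tanh2\eta,& y\text{ even (weak-weak kink)},\\ \sinh2\eta,& y\text{ odd (strong-strong kink)},\end{cases}
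$$

and $z$ vanishes on the other sublattice.

Call a kink *$R$-isolated* if no other kink lies within distance $2R+1$, and let $k_R$ count such kinks. For each one, truncate $z$ to the window $|y|\le R$ and normalize it. The resulting vectors $z_a$ are orthonormal and obey $\|Tz_a\|\le Ce^{-\eta R}$.

For any hard-core state with $N$ bosons and definite $\sigma$, define the excess energy

$$
X=\langle H_0\rangle-L\varepsilon_0-n\mu_c+Ce^{-2\eta d},
$$

with $C$ as in Eq. (3).

**Lemma 3.** *For $1\le R\le d/2$, we have $|k-2n|+k-k_R\le Ce^{4\eta R}X$, and*

$$
\sum_i\Big(\langle n_i\rangle-\frac12-\frac12\sum_az_a(i)^2\Big)^2\le C\big(e^{4\eta R}X+ne^{-2\eta R}\big).\tag{16}
$$

*Proof.* The first claim follows from Eq. (3), since a non-isolated kink borders a spacing $d_a\le2R+1$.

Let $\Gamma$ be the fermionic one-body density matrix, and let $\Pi$ project onto the lowest $N$ levels of $T$. Both have trace $N$, so

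$$
{\rm Tr}\,(T-m/2)(\Gamma-\Pi)=\langle H_0\rangle-E(\sigma)\le X .
$$

By Eq. (3) and Lemma 2(b), at most $CX$ levels either lie in $\Pi$ with energy above $m/4$, or lie outside $\Pi$ with energy below $m$. Every other level enters the trace with weight at least $m/4$. In the Hilbert-Schmidt norm, therefore,

$$
\|\Gamma-\Pi\|_2^2\le{\rm Tr}\,\Pi(1-\Gamma)+{\rm Tr}\,(1-\Pi)\Gamma\le CX .
$$

Sublattice symmetry gives $\Pi_{ii}=\frac12+\frac12(\Pi_0)_{ii}$, where $\Pi_0$ projects onto the levels $\pm\lambda_1,\dots,\pm\lambda_n$. Let $\Pi_z$ project onto the $z_a$. Then

$$
{\rm Tr}\,\Pi_z(1-\Pi_0)\le m^{-2}\sum_a\|Tz_a\|^2+(k-2n)_+ ,
$$

and $\|\Pi_0-\Pi_z\|_2^2=2n-k_R+2\,{\rm Tr}\,\Pi_z(1-\Pi_0)$. Taking diagonal entries proves Eq. (16). ∎

**Theorem 2.** *Let $L$ be large and $1\le n\le cL/\log L$. In every ground state of $H_0$ with definite $\sigma$, the excess density near each of the $2n$ solitons is $z(y)^2/2+O(e^{-cd})$. Let $\varphi$ equal 1 within distance $d/8$ of a soliton and decrease linearly to zero at distance $d/4$. Then $\hat q=\sum_i\varphi_i(n_i-\frac12)$ satisfies*

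$$
\langle\hat q\rangle=\tfrac12+O(e^{-cd}),\qquad {\rm Var}\,\hat q\le C/d .
$$

*Proof.* Apply Lemma 3 with $X\le Cn\vartheta_0$ and $R=\lfloor d/4\rfloor$. If the constant in $n\le cL/\log L$ is small enough, all kinks are $R$-isolated and the right side of Eq. (16) is exponentially small in $d$. This gives the profile and the mean.

Since $k=2n$, we have $\lambda_{n+1}\ge m$, while $\lambda_n$ is exponentially small. The state is the Slater determinant of $\Pi$, so

$$
{\rm Var}\,\hat q=\|(1-\Pi)\varphi\Pi\|_2^2\le\frac{\|[T,\varphi]\|_2^2}{(\lambda_{n+1}-\lambda_n)^2}\le\frac Cd .\qquad∎
$$

The half charge is thus a sharp quantum number, in the sense introduced in Refs. [12,13].

***Quantum fields and soft-core bosons.—*** Equation (3) controls every state of low energy. It therefore also constrains the full Hamiltonian $H$, which is neither free nor diagonal in the spins.

**Theorem 3.** *Assume Eq. (2), $n\ge1$, $d\ge d_0$ and $U>0$. Suppose that*

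$$
\vartheta=\sqrt d\,e^{-2\eta d}+d\,\big(|\beta|/t+t/U\big)\le c ,
$$

*and set $R=\lceil\log(1/\vartheta)/6\eta\rceil$. In any ground state of $H$, measure all $\sigma_i^z$, and let $\mathbb E$ average over the outcomes. For an $R$-isolated kink, let $q_a$ be the conditional expectation of $\sum_i(n_i-\frac12)$ over its window. Then, uniformly in $L$,*

$$
\mathbb E\big[\,|k-2n|+k-k_R\,\big]\le Cn\vartheta^{1/3},\qquad \mathbb E\sum_a\big|q_a-\tfrac12\big|\le Cn\vartheta^{1/7}.
$$

*Proof.* We convert the ground state into a hard-core state without changing the distribution of $\sigma$. Let $\mathcal N=\sum_i\langle n_i(n_i-1)\rangle$.

First, at each site, keep the subspace $n_i\le1$ unchanged and replace every higher occupation by the empty state. This channel removes at most $\mathcal N$ bosons on average. It replaces $b_i$ by $b_i1_{n_i\le1}$ in the hopping expectation. Since $b_i^\dagger b_i1_{n_i\ge2}\le n_i(n_i-1)$, Cauchy-Schwarz bounds the change in hopping energy by $C\sqrt{\mathcal NL}$.

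Next, restore the bosons one at a time. In the hard-core sector with $N'<N$ particles, use the channel

$$
\varrho\mapsto\frac1{L-N'}\sum_ib_i^\dagger\varrho\, b_i .
$$

Each step changes $\langle H_0\rangle$ by $\sum_i\langle b_i[H_0,b_i^\dagger]\rangle/(L-N')$, which is bounded by $C$.

The first operation only lowers site densities, and the second only raises them. The conditional densities therefore change by at most $2\mathcal N$ in $\ell^1$, on average over $\sigma$.

Let a prime denote the new state. Since $U$ is large,

$$
\begin{aligned}
\langle H\rangle&\ge\langle H_0\rangle'-|\beta|L-C\sqrt{\mathcal NL}-C\mathcal N+U\mathcal N/2\\
&\ge\langle H_0\rangle'-|\beta|L-CL/U+U\mathcal N/4 .
\end{aligned}
$$

A ground state of $H_0$ with definite $\sigma$ is a trial state for $H$ with the same energy. Equation (4) thus gives $\mathbb EX+\mathcal N\le Cn\vartheta$, where $X$ refers to the new state conditioned on $\sigma$.

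Now apply Lemma 3, noting that $R\le d/3+1$. Its first claim gives the first bound. The average of Eq. (16) is at most $Cn\vartheta^{1/3}$. Cauchy-Schwarz over the disjoint windows gives

$$
\mathbb E\sum_a|q_a-\tfrac12|\le Cn\sqrt R\,\vartheta^{1/6}+2\mathcal N\le Cn\vartheta^{1/7}.\qquad∎
$$

***Conclusions and outlook.—*** At every coupling $0<\alpha<t$, and in the window (2), bosons added to the hard-core chain with classical fields split into separated solitons of sharp charge $1/2$. The proof compares all $2^L$ spin configurations and gives the addition energy exactly. At any fixed small doping, the solitons and their mean charge persist, with controlled errors, for an open set of finite $U$ and nonzero $\beta$ that does not shrink with $L$.

Three limits should be noted. The window (2) is sufficient, and we do not claim that it is optimal. The constants in Theorem 3 are not evaluated, so it does not certify the particular values of $\beta$ and $U$ simulated in Ref. [3]. Finally, Theorem 3 does not cover a single added boson when $L\to\infty$ at fixed $\beta\ne0$ or finite $U$. Equation (3) provides a stability estimate from which that problem could be approached.
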